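\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\logit}{logit}

\title{\textbf{Optimal correction of direct effects for contamination in egocentric-network randomized trials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an egocentric-network randomized trial, unrecorded edges between egos bias the usual estimator of the direct effect. Weinstein and Nevo (2026) remove this bias using three inputs: the exposure probabilities, a ratio $\kappa$ of direct effects with and without exposure, and a covariance condition. We determine what can be achieved without the last two. We first give an estimator that needs only the exposure probabilities and is exactly unbiased for every network. We then find the minimax mean squared error over all estimators, with $\kappa$ known or unknown. Suppose that missing edges stay within known sites containing $k$ of the $n$ egos, so that $k=n$ is no restriction. For bounded outcomes and sparse networks, the minimax risk is $\{C^2+o(1)\}k^2/n$ when $1\ll k\ll\sqrt n$ and tends to $B^2$ when $k\gg\sqrt n$. Both constants are explicit and are attained by closed-form estimators. If exposure probabilities are heterogeneous, then $B>0$ even when $\kappa$ is known exactly. The optimal bias bound never exceeds the existing one and can be smaller by an unbounded factor. We also construct confidence intervals that are valid in finite samples for every network and converge to the sharp bounds for binary outcomes.
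\end{abstract}

\section{Introduction}

Peer-based interventions are meant to reach people other than those who receive them. Evaluating them requires information on who is connected to whom, and that information is usually incomplete. An \emph{egocentric-network randomized trial} (ENRT) enrolls index participants, called egos, together with some of their contacts, called alters, and randomizes the egos \citep{Buchanan2018}. The HPTN 037 study of HIV prevention is an example \citep{Latkin2009}. Edges between two egos are not recorded. An ego may therefore have a treated neighbor without the researcher's knowledge, which is one form of \emph{contamination}.

\citet{WN2026} derived the resulting bias and proposed corrected estimators. Their correction for the indirect effect on alters requires only the exposure probabilities. Their correction for the direct effect on egos (their Proposition~3) requires two further inputs. One is the ratio $\kappa$ of the average direct effect under exposure to the average direct effect without exposure. The other is that exposure probabilities be uncorrelated with the unit-level interactions between treatment and exposure. For settings where this \emph{covariance condition} fails, they bound the remaining bias. This leaves open whether the two inputs are needed, and how accurately the direct effect can be estimated without them.

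In this paper, we answer both questions. Neither input is needed for unbiasedness: the exposure probabilities suffice, for every network and all potential outcomes (Proposition~\ref{prop:unb}). Consistency depends on how well the missing edges can be localized. If they are confined to known sites of $k$ egos each, then uniformly consistent estimation without the two inputs is possible exactly when $k=o(\sqrt n)$. We find the minimax risk, including its leading constant, on both sides of this threshold, with $\kappa$ known or unknown (Theorem~\ref{thm:main}). The setting of \citet{WN2026} is $k=n$. There, our results replace their bias bound by the asymptotically optimal one. They also show that, under heterogeneous exposure probabilities, no estimator is uniformly consistent without the covariance condition, even if it is given the true $\kappa$. We complement these worst-case results with sharp data-dependent bounds and finite-sample confidence intervals (Theorem~\ref{thm:sharp}).

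Several lines of research bear on these results. First, \citet{Chao2025} correct spillover estimates in ENRTs using validation data. Under unknown interference, \citet{Savje2021} show that standard estimators converge to a direct effect averaged over the design, which differs from the direct effect without exposure studied here. Second, our unbiased estimator multiplies outcomes by a sum of centered treatment indicators. This device appears in \citet{Hu2022} and \citet{Cortez2023}, and \citet{Shankar2024} observed that the sum may run over any superset of the true neighbors. Our observation is that, under a binary exposure mapping with known exposure probabilities, one such sum gives an exact correction at every degree. Third, design-based lower bounds have been obtained for arbitrary interference and for specified interference structures \citep{Basse2018,Kandiros2026,Karwa2026}, and \citet{Delarue2026} study minimax estimation of the global effect within a class of linear estimators. Here the network is unobserved, all estimators compete, and the constants are exact. Finally, our bounds are in the spirit of those for contaminated data \citep{Horowitz1995} and misspecified exposure mappings \citep{Schroder2026}. Matching a linear estimator to a hardest pair of alternatives follows \citet{Donoho1994}.

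Section~\ref{sec:setup} describes the design and the existing correction. Section~\ref{sec:results} presents the estimators and their optimality. Section~\ref{sec:num} compares the bounds numerically, and Section~\ref{sec:disc} discusses limitations. The Appendix contains all proofs.

\section{Egocentric-network randomized trials}
\label{sec:setup}

\subsection{Setup, experimental design, and causal estimand}

We use the design-based framework of \citet{WN2026}: the network and the potential outcomes are fixed, and only the treatments are random. Label the egos $1,\ldots,n$. Let $N_i$ be the set of egos adjacent to ego $i$ in the undirected population network, and call $d_i=|N_i|$ its \emph{degree}. The sets $N_i$ are unobserved. An ego is \emph{isolated} if $d_i=0$. Alters are never treated, so their edges do not affect the exposure of egos.

\begin{assumption}[Bernoulli design]
\label{ass:design}
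The treatments $Z_1,\ldots,Z_n$ are independent Bernoulli variables with known mean $p\in(0,1)$. We write $q=1-p$ and $\underline p=\min(p,q)$.
\end{assumption}

\begin{assumption}[Exposure mapping and consistency]
\label{ass:exposure}
Ego $i$ has potential outcomes $Y_i(z,f)$, $z,f\in\{0,1\}$. We observe $Y_i=Y_i(Z_i,F_i)$, where $F_i=\I\{\sum_{j\in N_i}Z_j>0\}$.
\end{assumption}

Let $\Delta_i(f)=Y_i(1,f)-Y_i(0,f)$. The estimand is the direct effect without exposure,
\[
DE=\frac1n\sum_{i=1}^n\Delta_i(0).
\]
An ego of degree $d$ is exposed with probability $\pi_d=1-q^d$. For a fixed network, specifying the exposure probabilities is thus the same as specifying the degrees. We take them as given, as does Proposition~3 of \citet{WN2026}.

Researchers sometimes know that certain egos cannot be connected, for instance because they were recruited in different towns. We represent this by a known partition of the egos into \emph{sites}, with no edges between sites. A single site represents no such knowledge.

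\subsection{The existing correction}

Define the design-averaged effect and the interaction of ego $i$ by
\[
\tau_i=(1-\pi_{d_i})\Delta_i(0)+\pi_{d_i}\Delta_i(1),\qquad \beta_i=\Delta_i(1)-\Delta_i(0).
\]
With $\psi_i=Z_i/p-(1-Z_i)/q$, the Horvitz--Thompson estimator $\widehat{DE}=n^{-1}\sum_i\psi_iY_i$ has mean $n^{-1}\sum_i\tau_i$. The sensitivity parameter $\kappa$ is defined by
\begin{equation}
\label{eq:kappa}
\sum_{i=1}^n\gamma_i=0,\qquad\text{where }\gamma_i=\Delta_i(1)-\kappa\Delta_i(0).
\end{equation}
Let $\bar\pi$ and $S_\pi$ be the mean and standard deviation of $\pi_{d_1},\ldots,\pi_{d_n}$, and let $\bar g=1+\bar\pi(\kappa-1)$. \citet{WN2026} prove that $\widehat{DE}_{adj}=\widehat{DE}/\bar g$ is unbiased under \eqref{eq:kappa} and the covariance condition (their Assumption~4)
\begin{equation}
\label{eq:cov}
\frac1n\sum_{i=1}^n(\pi_{d_i}-\bar\pi)\beta_i=0 .
\end{equation}
Without \eqref{eq:cov}, and for outcomes in $[0,1]$, their appendix gives
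\begin{equation}
\label{eq:oldbound}
\bigl|\E\,\widehat{DE}_{adj}-DE\bigr|\le 2S_\pi/|\bar g| .
\end{equation}

\section{Bias correction without the covariance condition}
\label{sec:results}

Our estimators are indexed by a real number $\lambda$ that sets how much they rely on $\kappa$. Define
\begin{gather*}
g_d=1+\pi_d(\kappa-1),\qquad r_d(\lambda)=\pi_d-\lambda g_d,\qquad b_\lambda=1+\lambda(1-\kappa),\\
h_d=dq^{d-1},\qquad w_d=\max(\pi_d,1-\pi_d).
\end{gather*}
Since $\Delta_i(0)=\tau_i-\pi_{d_i}\beta_i$ and $\Delta_i(1)=\tau_i+(1-\pi_{d_i})\beta_i$, we have
\begin{equation}
\label{eq:gamma}
\gamma_i=(1-\kappa)\tau_i+g_{d_i}\beta_i .
\end{equation}
Averaging $\Delta_i(0)+\lambda\gamma_i$ over the egos gives
\begin{equation}
\label{eq:rep}
DE=\frac1n\sum_{i=1}^n\bigl\{b_\lambda\tau_i-r_{d_i}(\lambda)\beta_i\bigr\}
\qquad\text{if $\lambda=0$ or \eqref{eq:kappa} holds.}
\end{equation}
At $\lambda=0$ the right side does not involve $\kappa$. We estimate $\tau_i$ by $\widehat\tau_i=\psi_i(Y_i-1/2)$. The next two subsections treat $\beta_i$ in different ways.

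\subsection{Unbiased estimation}

For a non-isolated ego $i$, let $\mathcal S_i$ be the set of other non-isolated egos in its site. Define
\begin{equation}
\label{eq:unb}
\widehat\beta_i=\frac{\widehat\tau_i}{h_{d_i}}\sum_{j\in\mathcal S_i}\psi_j,
\qquad
\widehat{DE}_{unb}(\lambda)=\frac{b_\lambda}{n}\sum_{i=1}^n\widehat\tau_i-\frac1n\sum_{i:\,d_i\ge1}r_{d_i}(\lambda)\widehat\beta_i .
\end{equation}

\begin{proposition}
\label{prop:unb}
Under Assumptions~\ref{ass:design}--\ref{ass:exposure}, $\E\,\widehat{DE}_{unb}(0)=DE$ for every network with the given sites and degrees and for all potential outcomes. If \eqref{eq:kappa} holds and no ego is isolated, then $\E\,\widehat{DE}_{unb}(\lambda)=DE$ for every $\lambda$.
\end{proposition}

Thus unbiasedness requires neither $\kappa$ nor \eqref{eq:cov}, even with a single site. For $\lambda=\bar\pi/\bar g$ we have $b_\lambda=1/\bar g$ and $r_d(\lambda)=(\pi_d-\bar\pi)/\bar g$. The estimator is then $\widehat{DE}_{adj}$, computed from centered outcomes, with the left side of \eqref{eq:cov} estimated instead of assumed to be zero.

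In applications, \citet{WN2026} compute exposure probabilities from postulated independent edge probabilities $\rho_{ij}$. Proposition~\ref{prop:unb} also holds in that reading, with the expectation taken over the edges as well. One replaces $\pi_{d_i}$ by $1-\prod_j(1-p\rho_{ij})$, $h_{d_i}$ by $\sum_j\rho_{ij}\prod_{l\ne j}(1-p\rho_{il})$, and $\mathcal S_i$ by $\{j:\rho_{ij}>0\}$.

\subsection{Estimation with small worst-case bias}

The variance of $\widehat\beta_i$ grows with the size of the site. For large sites it is better to replace $\beta_i$ in \eqref{eq:rep} by a multiple of $\tau_i$ and accept some bias. With $\sign(0)=0$, let
\[
\widehat{DE}_{mm}(\lambda)=\frac1n\sum_{i=1}^nW_{d_i}\widehat\tau_i,
\qquad
W_d=b_\lambda-\frac{\sign(2\pi_d-1)}{w_d}\,r_d(\lambda).
\]

\begin{proposition}
\label{prop:mm}
Suppose that Assumptions~\ref{ass:design}--\ref{ass:exposure} hold, that the potential outcomes lie in $[0,1]$, and that $\lambda=0$ or \eqref{eq:kappa} holds. Then
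\[
\bigl|\E\,\widehat{DE}_{mm}(\lambda)-DE\bigr|\le\frac1n\sum_{i=1}^n\frac{|r_{d_i}(\lambda)|}{w_{d_i}},
\qquad
\Var\widehat{DE}_{mm}(\lambda)\le\frac{\sup_dW_d^2}{4\underline p^2n^2}\sum_{i=1}^n(d_i+1)^2 .
\]
At $\lambda=\bar\pi/\bar g$, the bias bound is at most the bound in \eqref{eq:oldbound}.
\end{proposition}

When $\kappa$ is known, the bias bound is minimized by a weighted median of the ratios $\pi_{d_i}/g_{d_i}$.

\subsection{Minimax risk}

A \emph{configuration} consists of a network and the potential outcomes. Let $\cP$ be the set of configurations with the given sites and degrees and with outcomes in $[0,1]$. Let $\cP_\kappa\subset\cP$ consist of those satisfying \eqref{eq:kappa}. We treat two models together:
\[
(\cM,\Lambda)=(\cP,\{0\})\ \text{ if $\kappa$ is unknown},\qquad
(\cM,\Lambda)=(\cP_\kappa,\mathbb R)\ \text{ if $\kappa$ is known}.
\]
The minimax risk is $R_n=\inf_T\sup_{\cM}\E(T-DE)^2$. The infimum is over all estimators, which may be nonlinear or randomized and may use covariates and the outcomes of alters.

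\begin{assumption}[Large-sample regime]
\label{ass:asy}
There are $M=n/k$ sites, each with $k\to\infty$ egos and the same degree counts. The share of egos of degree $d$ tends to $t_d$, where $\sum_dt_d=1$ and $t_0<1$, and $\max_id_i=o(\sqrt k)$. The value of $p$ is fixed. If $\kappa$ is known, it is fixed and $\sum_dt_dg_d\ne0$.
\end{assumption}

The last condition says that the denominator of $\widehat{DE}_{adj}$ has a nonzero limit. Define
\begin{equation}
\label{eq:BC}
B=\min_{\lambda\in\Lambda}\sum_{d\ge0}t_d\frac{|r_d(\lambda)|}{w_d},
\qquad
C=\sqrt{\frac{1-t_0}{pq}}\;\min_{\lambda\in\Lambda:\ t_0\lambda=0}\ \sum_{d\ge1}t_d\frac{|r_d(\lambda)|}{h_d}.
\end{equation}
For the statements involving $C$, we also require that
\begin{equation}
\label{eq:mom}
\frac1n\sum_{i=1}^nq^{-2d_i}=O(1),\qquad\text{and no ego is isolated if }t_0=0 .
\end{equation}

\begin{theorem}
\label{thm:main}
Under Assumptions~\ref{ass:design}--\ref{ass:asy}, the following hold in both models.
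\begin{enumerate}
\item[(a)] If $k^2/n\to\infty$, in particular if $k=n$, then $R_n\to B^2$. The limit is attained by $\widehat{DE}_{mm}(\lambda)$ at a $\lambda$ that attains $B$.
\item[(b)] If $k^2/n\to0$ and \eqref{eq:mom} holds, then $R_n=\{C^2+o(1)\}k^2/n$. This is attained by $\widehat{DE}_{unb}(\lambda)$ at a $\lambda$ that attains $C$.
\item[(c)] If $B>0$, then $R_n\to0$ if and only if $k^2/n\to0$.
\end{enumerate}
In addition, when $\kappa$ is unknown and \eqref{eq:mom} holds:
\begin{enumerate}
\item[(d)] For every growth rate of $k$, the smallest worst-case variance of an estimator that is unbiased on $\cP$ is $\{C^2+o(1)\}k^2/n$. It is attained by $\widehat{DE}_{unb}(0)$.
\end{enumerate}
\end{theorem}

The threshold has a simple explanation. The data carry information on the interactions through chance variation in the treated share of a site, which has order $k^{-1/2}$. This signal competes with arbitrary differences between sites, which can have order one. Each of the $n/k$ sites then supplies information of order $1/k$. With a single site, the worst-case variance of \eqref{eq:unb} is of order $n$, and part (d) shows that every unbiased estimator shares this defect.

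\begin{corollary}
\label{cor:nec}
Under Assumptions~\ref{ass:design}--\ref{ass:asy}, $B=0$ if and only if $\kappa$ is known and $t_d=1$ for some $d$. Hence, with a single site and at least two degrees of positive limiting share, no estimator is uniformly consistent on $\cP_\kappa$.
\end{corollary}

\citet{WN2026} note that homogeneous exposure probabilities make the covariance condition automatic. Corollary~\ref{cor:nec} shows that this is asymptotically the only case in their setting where consistent estimation is possible without assuming it.

\subsection{Sharp bounds and confidence intervals}

The constant $B$ refers to the least favorable outcomes, and the observed outcomes may allow narrower bounds. Let $n_d$ be the number of egos of degree $d$. An \emph{array} $\mu=(\mu_{dzf})$, with entries in $[0,1]$, lists candidate values for the average of $Y_i(z,f)$ among these egos. Its \emph{observable means} and its effects are
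\[
\bar\mu_{dz}=(1-\pi_d)\mu_{dz0}+\pi_d\mu_{dz1},\qquad \Delta^\mu_d(f)=\mu_{d1f}-\mu_{d0f}.
\]
For $n_d>0$ and a level $\alpha\in(0,1)$, set
\[
\widehat\mu_{dz}=\frac1{n_d}\sum_{i:\,d_i=d}\frac{\I\{Z_i=z\}Y_i}{\Pr(Z_i=z)},
\qquad
\varrho_d=\frac1{\underline p\,n_d}\Bigl\{\frac12\log\Bigl(\frac{2^{d+3}}{\alpha}\Bigr)\sum_{i=1}^n(d_i+1)^2\Bigr\}^{1/2}.
\]
Let $\widehat I$ be the set of values of $\sum_d(n_d/n)\Delta^\mu_d(0)$ over the arrays that satisfy
\begin{equation}
\label{eq:LP}
|\bar\mu_{dz}-\widehat\mu_{dz}|\le\varrho_d\ \text{ for all }d,z,
\quad\text{and, if $\kappa$ is known,}\quad
\sum_dn_d\{\Delta_d^\mu(1)-\kappa\Delta_d^\mu(0)\}=0 .
\end{equation}
This is an interval whose endpoints solve two linear programs.

To describe its limit, consider only degrees with $t_d>0$ and put $DE(\mu)=\sum_dt_d\Delta_d^\mu(0)$. If $\kappa$ is known, call an array \emph{admissible} when $\sum_dt_d\{\Delta_d^\mu(1)-\kappa\Delta_d^\mu(0)\}=0$. If $\kappa$ is unknown, every array is admissible. Fix the observable means $\bar\mu$ of an admissible array, and let $[DE^-,DE^+]$ be the range of $DE(\mu)$ over all admissible arrays with these means. The \emph{distance} of a configuration from $\bar\mu$ is $\sum_{d,z}(n_d/n)|\E\widehat\mu_{dz}-\bar\mu_{dz}|$.

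\begin{theorem}
\label{thm:sharp}
Suppose that Assumptions~\ref{ass:design}--\ref{ass:exposure} hold.
\begin{enumerate}
\item[(a)] For every $n$ and every configuration in $\cM$, $\Pr(DE\in\widehat I)\ge1-\alpha$.
\end{enumerate}
Suppose also that Assumption~\ref{ass:asy} holds, and let $\epsilon>0$.
\begin{enumerate}
\item[(b)] Along configurations whose distance from $\bar\mu$ tends to zero, $\widehat I\subseteq[DE^--\epsilon,DE^++\epsilon]$ with probability tending to one.
\item[(c)] Let $k^2/n\to\infty$, and let $\widetilde I$ be any interval with coverage at least $1-\alpha$ on $\cM$. For all large $n$, there is a configuration in $\cM$ within distance $\epsilon$ of $\bar\mu$ at which
\[
\Pr\bigl(\widetilde I\supseteq[DE^-+\epsilon,DE^+-\epsilon]\bigr)\ge1-2\alpha-\epsilon .
\]
\end{enumerate}
\end{theorem}

Part (a) places no restriction on the degrees. Part (c) covers procedures that use the entire data set, and not only the means $\widehat\mu_{dz}$. For binary outcomes, $\bar\mu$ determines the outcome distribution in every arm and degree class, so $[DE^-,DE^+]$ is the sharp range given those distributions.

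\section{Numerical illustration}
\label{sec:num}

Let $p=1/2$, as in HPTN 037. Suppose that a share $t$ of the egos has degree one and the rest are isolated. For $\kappa>-1$, \eqref{eq:BC} gives
\[
B=t\ \text{ if $\kappa$ is unknown},\qquad B=\min\Bigl(t,\frac{1-t}{1+\kappa}\Bigr)\ \text{ if $\kappa$ is known},
\]
and $C=t^{3/2}$ in both cases when $0<t<1$. The bound \eqref{eq:oldbound} equals $\sqrt{t(1-t)}/\{1+t(\kappa-1)/2\}$, so its ratio to $B$ diverges as $t\to0$. For $t\le1/(2+\kappa)$, knowing $\kappa$ does not reduce the limiting risk. Table~\ref{tab:num} gives some values.

\begin{table}[ht]
\centering
\caption{Worst-case bias bounds for the direct effect, with outcomes in $[0,1]$.}
\label{tab:num}
\begin{tabular}{ccccc}
\toprule
$t$ & $\bar\pi$ & Bound \eqref{eq:oldbound}, $\kappa=1.5$ & $B$, $\kappa=1.5$ & $B$, $\kappa$ unknown\\
\midrule
0.01 & 0.005 & 0.099 & 0.010 & 0.010\\
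0.10 & 0.050 & 0.293 & 0.100 & 0.100\\
0.40 & 0.200 & 0.445 & 0.240 & 0.400\\
0.80 & 0.400 & 0.333 & 0.080 & 0.800\\
\bottomrule
\end{tabular}
\end{table}

The third row matches the exposure probability of $0.2$ that \citet{WN2026} estimate for HPTN 037. With $\kappa=1.5$, their correction moves the estimate from $-0.116$ to about $-0.105$. In this degree scenario, the worst-case error without the covariance condition is $0.24$ even in a very large trial. These values are evaluations of formulas, not a re-analysis of the trial data.

\section{Discussion}
\label{sec:disc}

The exposure probabilities alone permit unbiased estimation of the direct effect. They permit consistent estimation when the number of sites is large relative to their size. Otherwise the direct effect can only be bounded, unless $\kappa$ is known and exposure probabilities are homogeneous. In a single-site trial, the covariance condition therefore supplies information that no analysis of the same data can replace. For design, the results favor recruiting from many small, separate communities.

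Some questions remain. When $k^2/n$ has a finite positive limit and $B>0$, we show that the risk does not vanish, but we do not find its limit. For non-binary outcomes, $\widehat I$ is valid but might be narrowed by using more than the means. Its radii $\varrho_d$ are conservative in small trials. We have also taken the degrees as given. If they are uncertain, the lower bounds still apply, and the union of $\widehat I$ over the plausible degree sequences keeps its coverage.

\begin{thebibliography}{99}

\bibitem[Basse and Airoldi(2018)]{Basse2018}
Basse, G. W. and Airoldi, E. M. (2018). Limitations of design-based causal inference and A/B testing under arbitrary and network interference. \emph{Sociological Methodology}, 48:136--151.

\bibitem[Boucheron et~al.(2013)]{BLM2013}
Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Buchanan et~al.(2018)]{Buchanan2018}
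Buchanan, A. L., Vermund, S. H., Friedman, S. R., and Spiegelman, D. (2018). Assessing individual and disseminated effects in network-randomized studies. \emph{American Journal of Epidemiology}, 187:2449--2459.

\bibitem[Chao et~al.(2025)]{Chao2025}
Chao, A., Spiegelman, D., Buchanan, A., and Forastiere, L. (2025). Estimation and inference for causal spillover effects in egocentric-network randomized trials in the presence of network membership misclassification. \emph{Biostatistics}, 26.

\bibitem[Chen et~al.(2011)]{CGS2011}
Chen, L. H. Y., Goldstein, L., and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

\bibitem[Cortez-Rodriguez et~al.(2023)]{Cortez2023}
Cortez-Rodriguez, M., Eichhorn, M., and Yu, C. L. (2023). Exploiting neighborhood interference with low-order interactions under unit randomized design. \emph{Journal of Causal Inference}, 11.

\bibitem[Delarue and Lobel(2026)]{Delarue2026}
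Delarue, A. and Lobel, I. (2026). Minimax-optimal static estimators under interference. arXiv:2611.02048.

\bibitem[Donoho(1994)]{Donoho1994}
Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Annals of Statistics}, 22:238--270.

\bibitem[Erd\H{o}s and Gallai(1960)]{EG1960}
Erd\H{o}s, P. and Gallai, T. (1960). Graphs with prescribed degrees of vertices (in Hungarian). \emph{Matematikai Lapok}, 11:264--274.

\bibitem[Gill and Levit(1995)]{Gill1995}
Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79.

\bibitem[Horowitz and Manski(1995)]{Horowitz1995}
Horowitz, J. L. and Manski, C. F. (1995). Identification and robustness with contaminated and corrupted data. \emph{Econometrica}, 63:281--302.

\bibitem[Hu et~al.(2022)]{Hu2022}
Hu, Y., Li, S., and Wager, S. (2022). Average direct and indirect causal effects under interference. \emph{Biometrika}, 109:1165--1172.

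\bibitem[Kandiros et~al.(2026)]{Kandiros2026}
Kandiros, V., Harshaw, C., and S\"avje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

\bibitem[Karwa and Airoldi(2026)]{Karwa2026}
Karwa, V. and Airoldi, E. M. (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.

\bibitem[Latkin et~al.(2009)]{Latkin2009}
Latkin, C. A., Donnell, D., Metzger, D., et al. (2009). The efficacy of a network intervention to reduce HIV risk behaviors among drug users and risk partners in Chiang Mai, Thailand and Philadelphia, USA. \emph{Social Science \& Medicine}, 68:740--748.

\bibitem[S\"avje et~al.(2021)]{Savje2021}
S\"avje, F., Aronow, P. M., and Hudgens, M. G. (2021). Average treatment effects in the presence of unknown interference. \emph{Annals of Statistics}, 49:673--701.

\bibitem[Schr\"oder et~al.(2026)]{Schroder2026}
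Schr\"oder, M., Oprescu, M., Feuerriegel, S., and Kallus, N. (2026). Causal inference on networks under misspecified exposure mappings: a partial identification framework. arXiv:2602.03459.

\bibitem[Shankar et~al.(2024)]{Shankar2024}
Shankar, S., Sinha, R., Chandak, Y., Mitra, S., and Fiterau, M. (2024). A/B testing under interference with partial network information. In \emph{Proceedings of AISTATS}, PMLR 238.

\bibitem[Weinstein and Nevo(2026)]{WN2026}
Weinstein, B. and Nevo, D. (2026). Sensitivity analysis for contamination in egocentric-network randomized trials with interference. arXiv:2602.05553.

\end{thebibliography}

\appendix
\numberwithin{equation}{section}

\section{Proofs and technical details}

\subsection{Preliminaries}

The letter $K$ denotes constants that do not depend on $n$ and may change from line to line. We write $H$ for Hellinger distance, $H^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2$. It bounds total variation distance, and $H^2$ is jointly convex and subadditive over products. We use five further facts.

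\paragraph{(F1) Bounded differences.}
Suppose that a function $X$ of independent variables changes by at most $c_j$ when the $j$th variable changes. Then $\Var X\le\sum_jc_j^2/4$ and $\Pr(|X-\E X|>x)\le2\exp(-2x^2/\sum_jc_j^2)$ \citep[Chapters 3 and 6]{BLM2013}. The treatment $Z_j$ affects at most $d_j+1$ of the pairs $(Z_i,Y_i)$. So for a sum of functions of these pairs, each with range at most $c$, we may take $c_j=c(d_j+1)$.

\paragraph{(F2) Existence of networks.}
Positive integers $d_1\ge\cdots\ge d_N$ with even sum are the degrees of a simple graph if $\sum_{i\le j}d_i\le j(j-1)+\sum_{i>j}\min(d_i,j)$ for all $j$ \citep{EG1960}. This holds whenever $N\ge d_1^2+d_1$. Indeed, the left side is at most $j(j-1)$ if $j>d_1$, and at most $d_1^2\le N-j$ otherwise.

\paragraph{(F3) Duality.}
Let $u_d>0$ be summable weights on a set of degrees, with $g_d\ne0$ for one of them. There are $s_d\in[-1,1]$ such that
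\[
\sum_du_ds_dg_d=0,\qquad \sum_du_ds_d\pi_d=\min_{\lambda\in\mathbb R}\sum_du_d|r_d(\lambda)| .
\]
To see this, note that the objective is convex and coercive, so zero is a subgradient at some $\lambda^*$. This gives $s_d\in[-1,1]$ with $s_dr_d(\lambda^*)=|r_d(\lambda^*)|$ and $\sum_du_ds_dg_d=0$, and the second equality follows. When $\lambda$ is restricted to zero, we take $s_d=1$ and use only the second equality, with the minimum replaced by the value at zero.

\paragraph{(F4) Normal approximation.}
Consider a sum of independent centered variables, each bounded in absolute value by $c$. Its Wasserstein-1 distance from the centered normal law with the same variance is at most an absolute constant times $c$ \citep[Chapter 3]{CGS2011}.

\paragraph{(F5) The van Trees inequality.}
Consider a smooth, strictly positive model on a finite sample space, with Fisher information at most $\mathcal I$ for $\eta\in[-\eta_0,\eta_0]$. Under the cosine-squared prior on this interval, every estimator of $\eta$ has Bayes mean squared error at least $(\mathcal I+10\eta_0^{-2})^{-1}$ \citep{Gill1995}.

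\subsection{Proofs of Propositions~\ref{prop:unb} and \ref{prop:mm} and Corollary~\ref{cor:nec}}

\begin{proof}[Proof of Proposition~\ref{prop:unb}]
The exposure $F_i$ does not depend on $Z_i$, so
\[
\E[\widehat\tau_i\mid\bZ_{-i}]=\Delta_i(F_i)=\Delta_i(0)+\beta_iF_i .
\]
Hence $\E\widehat\tau_i=\tau_i$. For $j\ne i$, we have $\E\psi_j=0$ and
\begin{equation}
\label{eq:pivot}
\E[\psi_jF_i]=\E[F_i\mid Z_j=1]-\E[F_i\mid Z_j=0]=q^{d_i-1}\I\{j\in N_i\}.
\end{equation}
Since $N_i\subseteq\mathcal S_i$, summing over $j\in\mathcal S_i$ gives $\E\widehat\beta_i=\beta_i$. Both claims follow from \eqref{eq:rep}, using $r_0(0)=0$ for the first. With independent random edges, the right side of \eqref{eq:pivot} becomes $\rho_{ij}\prod_{l\ne j}(1-p\rho_{il})$ and the rest is unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mm}]
By \eqref{eq:rep}, the bias is
\[
\frac1n\sum_ir_{d_i}(\lambda)\Bigl\{\beta_i-\frac{\sign(2\pi_{d_i}-1)}{w_{d_i}}\tau_i\Bigr\}.
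\]
The braces equal $-\Delta_i(0)/\pi_{d_i}$ if $\pi_{d_i}>1/2$, $\Delta_i(1)/(1-\pi_{d_i})$ if $\pi_{d_i}<1/2$, and $\beta_i$ if $\pi_{d_i}=1/2$. In each case their absolute value is at most $1/w_{d_i}$. The variance bound is (F1) with $c=\sup_d|W_d|/(\underline pn)$. At $\lambda=\bar\pi/\bar g$, the inequality $w_d\ge1/2$ shows that the bias bound is at most $2(n|\bar g|)^{-1}\sum_i|\pi_{d_i}-\bar\pi|\le2S_\pi/|\bar g|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nec}]
If $\kappa$ is unknown, then $B>0$ because $t_0<1$. In general $r_d(\lambda)=b_\lambda\pi_d-\lambda$, and $b_\lambda$ and $\lambda$ are never both zero. So for each $\lambda$, at most one degree has $r_d(\lambda)=0$. Thus $B>0$ if two degrees have positive share. If $\kappa$ is known and $t_d=1$, then $\lambda=\pi_d/g_d$ gives $B=0$. The last claim follows from Theorem~\ref{thm:main}(a), since estimators can be truncated to $[-1,1]$.
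\end{proof}

\subsection{Upper bounds in Theorems~\ref{thm:main} and \ref{thm:sharp}}

Assumption~\ref{ass:asy} implies $\sum_d|n_d/n-t_d|\to0$ and $\sum_i(d_i+1)^2=o(n^2)$. The upper bound in Theorem~\ref{thm:main}(a) therefore follows from Proposition~\ref{prop:mm}.

For parts (b) and (d), let $X$ be the contribution of one site to $n\widehat{DE}_{unb}(\lambda)$. Put $x_i=|r_{d_i}(\lambda)|/h_{d_i}$ and $S=\sum_i\psi_i$, where sums run over the non-isolated egos of the site. By \eqref{eq:mom}, both $\sum_ix_i^2$ and $\sum_ix_i$ are $O(k)$. Since $|Y_i-1/2|\le1/2$,
\[
|X|\le|S|\sum_ix_i\frac{|\psi_i|}2+O(k).
\]
We have $\E|\psi_i|=2$. The variables $S$ and $\sum_ix_i(|\psi_i|/2-1)$ are sums of independent centered terms, and each has $L^4$ norm $O(\sqrt k)$. Hence $\|X\|_2\le\|S\|_2\sum_ix_i+O(k)$. Moreover, $\|S\|_2^2/k\to(1-t_0)/(pq)$, and $k^{-1}\sum_ix_i\to\sum_{d\ge1}t_d|r_d(\lambda)|/h_d$ by uniform integrability. The sites are independent, so at a $\lambda$ attaining $C$,
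\[
\Var\widehat{DE}_{unb}(\lambda)\le\{C^2+o(1)\}\frac{Mk^3}{n^2}=\{C^2+o(1)\}\frac{k^2}{n}
\]
uniformly over $\cM$. The estimator is unbiased by Proposition~\ref{prop:unb} and \eqref{eq:mom}.

For the ``if'' direction of (c), take $\lambda=0$ and keep only the terms with $d_i\le D$ in the second sum of $\widehat{DE}_{unb}$. For fixed $D$, the variance is $O(k^2/n)$ by the same calculation, and the bias is at most $2\sum_{d>D}n_d/n$. Let $n\to\infty$ and then $D\to\infty$.

For Theorem~\ref{thm:sharp}(a), let $\mu$ be the array of true averages. Then $\E\widehat\mu_{dz}=\bar\mu_{dz}$, and (F1) gives $\Pr(|\widehat\mu_{dz}-\bar\mu_{dz}|>\varrho_d)\le\alpha2^{-d-2}$. These probabilities sum to at most $\alpha$. Outside the corresponding events, $\mu$ satisfies \eqref{eq:LP}, and so $DE\in\widehat I$.

For Theorem~\ref{thm:sharp}(b), note that $\varrho_d\to0$ and $\widehat\mu_{dz}\to\bar\mu_{dz}$ in probability for each $d$ with $t_d>0$. Suppose that the claim fails. Along a subsequence we can then choose realizations for which all these $\widehat\mu_{dz}$ converge to $\bar\mu_{dz}$, and arrays satisfying \eqref{eq:LP} whose values lie outside $[DE^--\epsilon,DE^++\epsilon]$. A further subsequence of the arrays converges entrywise. Its limit $\mu$ is admissible and has observable means $\bar\mu$, but $DE(\mu)\notin[DE^-,DE^+]$. This is a contradiction. \qed

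\subsection{Two lemmas for the lower bounds}

We bound the worst-case risk by its average under a prior on configurations. The prior is only a proof device, and it is independent of $\bZ$. All alters receive constant outcomes, so they carry no information.

The first lemma shows that a block of egos reveals little beyond its observable means. Consider $m$ egos of a fixed degree $d$ and a table $\mu=(\mu_{zf})\in[0,1]^4$. Let $m$ and $\ell$ be even, with $\ell$ and $m-\ell$ greater than $d^2+d$. The prior $Q(\mu)$ is generated as follows.
\begin{enumerate}
\item By (F2), fix a $d$-regular graph on $m$ positions with no edges between the first $\ell$ positions and the others.
\item Draw $\vartheta_0,\vartheta_1$ independently from $\mathrm{Beta}(3,3)$. At each of the first $\ell$ positions, independently draw $Y(z,0)=Y(z,1)\sim\mathrm{Bernoulli}(\vartheta_z)$ for $z=0,1$.
\item At the other positions, independently draw $Y(z,f)\sim\mathrm{Bernoulli}(\mu_{zf})$.
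\item Assign the egos to the positions uniformly at random.
\end{enumerate}

\begin{lemma}
\label{lem:block}
If $\mu$ and $\mu'$ have the same observable means, then the laws of the block's data under $Q(\mu)$ and $Q(\mu')$ satisfy $H^2\le Km/\ell^2$.
\end{lemma}

\begin{proof}
Both laws are invariant under permutations of the egos. It therefore suffices to compare the joint laws of the number treated and of the number of ones in each arm. Write the number of ones in arm $z$ as $U_z+V_z$, where $U_z$ counts the first $\ell$ positions.

Couple the two models by using the same treatment at each position, and write $V_z'$ for the count under $\mu'$. The counts $V_z$ and $V'_z$ have equal means, and their variances are $O(m)$ by (F1). Thus $\E(V_z-V_z')^2\le Km$.

Let $\ell_z$ be the number of the first $\ell$ positions in arm $z$. It is independent of $(V_z,V'_z)$. Given the treatments and the counts $V_z,V_z'$, the variables $U_0,U_1$ are independent and beta-binomial. With $N=\ell_z$,
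\[
\Pr(U_z=x\mid\ell_z)=\frac{30(x+1)(x+2)(N-x+1)(N-x+2)}{(N+1)(N+2)(N+3)(N+4)(N+5)},\qquad -1\le x\le N+1 .
\]
The sequence $\sqrt{(x+1)(x+2)}$ has bounded increments. So the square root of this probability has increments $O((N+1)^{-3/2})$, and shifting $U_z$ by one moves its law by at most $K/(N+1)$ in Hellinger distance. The triangle inequality and convexity give
\[
H^2\le K\sum_z\E(V_z-V_z')^2\;\E(\ell_z+1)^{-2}.
\]
Finally, $\E(\ell_z+1)^{-2}\le2\E\{(\ell_z+1)(\ell_z+2)\}^{-1}\le2/(\underline p\ell)^2$, because $\ell_z$ is binomial.
\end{proof}

For $|y|\le1/w_d$, let $\nu_d(y)$ be the table with
\[
\nu_{1f}=1-\nu_{0f}=\tfrac12\{1+(f-\pi_d)y\},\qquad f=0,1 .
\]
Both of its observable means equal $1/2$. It has $\Delta(0)=-\pi_dy$, $\beta=y$, and $\gamma=g_dy$.

Fix $\delta\in(0,1/2)$ and a finite set $\cD$ of degrees with $t_d>0$. We require $\cD$ to contain a positive degree, to contain $0$ if $t_0>0$, and, if $\kappa$ is known, to contain a degree $d_*$ with $g_{d_*}\ne0$. From each site select
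\[
k_d=2\lfloor(1-\delta)t_dk/2\rfloor
\]
egos of each degree $d\in\cD$. These egos form the \emph{core}, and the others form the \emph{reserve}. Our priors have no edges between the two. For large $n$, the reserve of each site has an even degree sum and at least $\delta t_dk/2$ egos of each degree $d\in\cD$.

The second lemma uses the reserve to make \eqref{eq:kappa} hold exactly, without revealing information about the core. Let $k_*=\min(k,\sqrt n)$, and let $\Theta$ denote all the variables drawn by a given prior on the core.

\begin{lemma}
\label{lem:exact}
If $\kappa$ is known, suppose that the prior on the core satisfies
\begin{equation}
\label{eq:corecond}
\sum_{\rm core}\gamma_i=o_P(n),\qquad \sum_{\rm core}g_{d_i}\beta_i=x_n+o_P\bigl(\sqrt{nk_*}\bigr)
\end{equation}
for some constants $x_n$. In either model, the prior extends to a prior on $\cP$ such that:
\begin{enumerate}
\item[(i)] the configuration lies in $\cM$ with probability tending to one;
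\item[(ii)] $\E\{\sum_{\rm reserve}\Delta_i(0)\}^2=O(nk_*)$;
\item[(iii)] for every estimator $T$ there is a randomized estimator $T'$, using only the core's data, such that the laws of $(\Theta,T)$ and $(\Theta,T')$ differ by $o(1)$ in total variation, uniformly in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\kappa$ is unknown, give the reserve a fixed network, which exists by (F2), and outcomes equal to $1/2$. Now let $\kappa$ be known, and put
\[
\Gamma=\sum_{\rm core}\gamma_i,\qquad \widehat\Gamma=x_n+(1-\kappa)\sum_{\rm core}\widehat\tau_i .
\]
By \eqref{eq:gamma}, \eqref{eq:corecond} and (F1), $\Gamma-\widehat\Gamma=o_P(\sqrt{nk_*})$. Choose even integers $m\to\infty$ with $m/k_*\to0$ so slowly that $\Gamma-\widehat\Gamma=o_P(\sqrt{nm})$.

\emph{Construction.} From the reserve of each site take $\lfloor\delta t_{d_*}k/(4m)\rfloor$ blocks of $m$ egos of degree $d_*$. Each block independently receives a fair sign $y$ and the prior $Q(\nu_{d_*}(y))$, with $\ell=2\lceil m^{3/4}\rceil$. By (F2), give the remaining reserve egos of each site a fixed network. Split these remaining egos into two halves, each of size of order $n$. In the first half, draw $Y_i(1,1)$ independently and uniformly from $[0,1]$, and set the other potential outcomes to $1/2$. All these draws are independent of the core.

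Let $\Gamma'$ be the sum of $\gamma_i$ over the blocks and the first half, and let $n'$ be the size of the second half. In the second half, set
\[
Y_i(0,0)=Y_i(1,0)=\tfrac12,\qquad Y_i(1,1)=1-Y_i(0,1)=\tfrac12(1+x),
\]
where $x$ is the point of $[-1,1]$ nearest to $-(\Gamma+\Gamma')/n'$.

\emph{Claims (i) and (ii).} The variable $\Gamma'$ has mean zero and variance $O(nm)$. So $\Gamma+\Gamma'=o_P(n)$, and with probability tending to one the second half cancels it exactly. This proves (i). Only the blocks contribute to the sum in (ii). There are $O(n/m)$ of them, and their contributions are independent, centered, and bounded by $m$. This proves (ii).

\emph{Claim (iii).} Let $\mathcal O$ consist of the treatments in the reserve, the observed outcomes in the blocks, and $Y_i(1,1)$ for the treated egos of the first half. We show that, given $\mathcal O$, the law of $\Gamma'$ is nearly invariant under shifts of size $o(\sqrt{nm})$.

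A block contributes $yg_{d_*}m$ to $\Gamma'$, up to an error of $L^2$ norm $O(m^{3/4})$. By Lemma~\ref{lem:block}, the laws of its data given $y=1$ and $y=-1$ differ by $o(1)$ in total variation. The conditional variance of its contribution given $\mathcal O$ therefore has mean $\{g_{d_*}^2+o(1)\}m^2$. These conditional variances are independent across blocks and bounded by $Km^2$. The number of blocks is of order $n/m\to\infty$. Hence their sum $\sigma^2$ is at least $nm/K$ with probability tending to one. Given $\mathcal O$, the blocks are independent. By (F4), their total contribution is within Wasserstein distance $Km$ of a normal variable with variance $\sigma^2$.

Given $\mathcal O$, the first half contributes a constant plus a sum of $J$ independent uniform variables, where $J$ is the number of its untreated egos. This sum has a unimodal density bounded by $K/\sqrt J$. Shifting it by $s$ thus changes its law by at most $K|s|/\sqrt J$ in total variation. Consequently, replacing the total of the blocks by the normal variable changes the conditional law of $\Gamma'$ by at most $Km/\sqrt J$. Shifting the normal variable by $s$ changes its law by at most $|s|/\sigma$.

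Now condition on $\Theta$, the core's data, and $\mathcal O$. The conditional laws of $\Gamma+\Gamma'$ and $\widehat\Gamma+\Gamma'$ differ in total variation by at most
\[
\frac{Km}{\sqrt J}+\frac{|\Gamma-\widehat\Gamma|}{\sigma}=o_P(1),
\]
because $J$ is of order $n$ with probability tending to one and $m=o(\sqrt n)$. The full data are a function of the core's data, $\mathcal O$, and $\Gamma+\Gamma'$. Define $T'$ by simulating $(\mathcal O,\Gamma')$, using $\widehat\Gamma+\Gamma'$ in place of $\Gamma+\Gamma'$, and applying $T$. Averaging the conditional bound, truncated at one, proves (iii).
\end{proof}

\subsection{Lower bounds for large sites}

\begin{lemma}
\label{lem:pair}
Let $k^2/n\to\infty$, and let $\mu^+$ and $\mu^-$ be admissible arrays with the same observable means $\bar\mu$. For every $\epsilon>0$ there are priors $\Pi^+$ and $\Pi^-$ whose data laws differ by $o(1)$ in total variation, with the following property. With probability tending to one under $\Pi^\pm$, the configuration lies in $\cM$, is within distance $\epsilon$ of $\bar\mu$, and has $|DE-DE(\mu^\pm)|\le\epsilon$.
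\end{lemma}

\begin{proof}
Fix $\delta$, and take $\cD$ so large that $\sum_{d\notin\cD}t_d\le\delta$. For $d\in\cD$, put
\[
\widetilde\mu^\pm_d=(1-\delta)\mu^\pm_d+\delta\nu_d(y_d^\pm).
\]
If $\kappa$ is unknown, all $y_d^\pm$ are zero. If $\kappa$ is known, they are zero except at $d_*$, where they are chosen so that
\begin{equation}
\label{eq:trunc}
\sum_{d\in\cD}t_d\,\gamma(\widetilde\mu_d^\pm)=0 .
\end{equation}
Here $\gamma(\cdot)$ is the value of $\Delta(1)-\kappa\Delta(0)$ for a table. By admissibility, $|\sum_{d\in\cD}t_d\gamma(\mu_d^\pm)|\le(1+|\kappa|)\sum_{d\notin\cD}t_d$. So \eqref{eq:trunc} can be met with $|y^\pm_{d_*}|\le1$ once $\cD$ is large enough. The tables $\widetilde\mu_d^+$ and $\widetilde\mu_d^-$ have the same observable means.

Since $M/k=n/k^2\to0$, we can choose $\epsilon_n\to0$ with $M/(\epsilon_n^2k)\to0$. Draw one fair sign for the whole trial. Given the sign, apply $Q(\widetilde\mu_d^\pm)$ independently to the $k_d$ core egos of each degree in each site, with $\ell=2\lceil\epsilon_nt_dk\rceil$. By Lemma~\ref{lem:block}, the laws of the core's data given the two signs satisfy $H^2\le KM/(\epsilon_n^2k)\to0$.

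We check \eqref{eq:corecond} when $\kappa$ is known. The first $\ell$ positions of the blocks number $o(n)$ in total and have $\beta_i=0$. Each block has $(1-\delta-2\epsilon_n)t_dk+O(1)$ other positions, with independent outcomes. The first condition thus follows from \eqref{eq:trunc}. For the second,
\[
\sum_{\rm core}g_{d_i}\beta_i=(1-\delta-2\epsilon_n)\,n\sum_{d\in\cD}t_dg_d\,\beta(\widetilde\mu_d^\pm)+O(M)+O_P(\sqrt n).
\]
By \eqref{eq:gamma} and \eqref{eq:trunc}, the sum on the right depends only on the observable means, so it is the same for both signs. Also $M=o(\sqrt n)$. Hence \eqref{eq:corecond} holds.

Extend the prior by Lemma~\ref{lem:exact}, and let $\Pi^\pm$ be its conditional laws given the sign. By part (iii) of that lemma, their data laws differ by $o(1)$. The reserve contains a share of at most $2\delta+o(1)$ of the egos. By the law of large numbers in the core, both the distance from $\bar\mu$ and $|DE-DE(\mu^\pm)|$ are at most an absolute constant times $\delta$, plus $o_P(1)$. Take $\delta$ small.
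\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:main}(a)]
Take $s_d$ from (F3) with $u_d=t_d/w_d$, and set $\mu_d^\pm=\nu_d(\mp s_d/w_d)$. These arrays are admissible, all their observable means equal $1/2$, and $DE(\mu^\pm)=\pm B$. We may assume $|T|\le1$. By Lemma~\ref{lem:pair},
\[
\sup_{\cM}\E(T-DE)^2\ge\tfrac12\,\E_{\Pi^+}\bigl\{(T-B)^2+(T+B)^2\bigr\}-K\epsilon-o(1)\ge B^2-K\epsilon-o(1),
\]
where $K$ is an absolute constant. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
By compactness, there are admissible arrays $\mu^\pm$ with means $\bar\mu$ that attain $DE^\pm$. Apply Lemma~\ref{lem:pair}. Under $\Pi^\pm$, the interval $\widetilde I$ contains a point within $\epsilon$ of $DE^\pm$ with probability at least $1-\alpha-o(1)$. The two data laws differ by $o(1)$, so under $\Pi^+$ both events occur with probability at least $1-2\alpha-o(1)$. With probability tending to one, $\Pi^+$ draws a configuration in $\cM$ within distance $\epsilon$ of $\bar\mu$. One such configuration therefore has the stated property.
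\end{proof}

\subsection{Lower bounds for small sites}

To obtain the exact constant, we use a prior under which the average effect in a site is usually near an extreme value, and we perturb it by small interactions.

\paragraph{The prior.}
If $\kappa$ is known and $t_0=0$, take $s_d$ from (F3) with $u_d=t_d/h_d$ for $d\in\cD$. Otherwise take $s_d=1$. Put
\[
A_{\cD}=\sum_{d\in\cD,\,d\ge1}t_ds_d\frac{\pi_d}{h_d}.
\]
Under \eqref{eq:mom}, $A_{\cD}$ tends to the minimum in the definition of $C$ as $\cD$ grows. This is because the truncated objectives converge uniformly on bounded sets and their minimizers stay bounded. We may assume $A_{\cD}>0$, since otherwise the bound below is trivial.

Call the non-isolated core egos of a site its \emph{pool}. Let $m$ be the size of the pool and let $D=\max\cD$. Give each ego in the pool a fixed sign $\varsigma_i\in\{-1,1\}$, so that the signs of the egos of degree $d$ sum to $s_dk_d+O(1)$. A \emph{cell} is a triple $c=(d,\varsigma,z)$ consisting of a positive degree in $\cD$, a sign, and an arm. Its orientation is $o_c=\varsigma(2z-1)$. The number of cells is fixed.

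Fix $a>0$ and a sequence $\eta_0\to0$. Given $\eta\in[-\eta_0,\eta_0]$, the cores of the sites are drawn independently as follows.
\begin{enumerate}
\item Draw $u$ with density $(a/2)e^{-a|u|}$, and independent standard logistic variables $\xi_c$. Define $\theta_c$ by $\logit\theta_c=o_cu+\xi_c$, and put $v_c=\theta_c(1-\theta_c)$.
\item Order the pool uniformly at random and cut it into $\lfloor m/(D+2)\rfloor$ groups of $D+2$ egos and a remainder. Call the first ego of each group \emph{active}. Join each active ego $i$ to the next $d_i$ egos of its group. Complete the network among the inactive egos. This is possible by (F2): the remaining degrees have an even sum, and the last ego of every group has positive remaining degree.
\item For each ego $i$ in the pool, with $c=(d_i,\varsigma_i,z)$, independently draw
\[
Y_i(z,f)\sim\mathrm{Bernoulli}\Bigl(\theta_c+\eta\,o_cv_c\,\I\{i\text{ is active}\}\frac{\pi_{d_i}-f}{h_{d_i}}\Bigr).
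\]
These probabilities lie in $(0,1)$ for large $n$.
\item For isolated core egos, set $Y_i(z,0)=1/2$ and $Y_i(1,1)=1-Y_i(0,1)=(1+x\eta)/2$. The bounded number $x$ is chosen below. The outcomes with $f=1$ are never observed.
\end{enumerate}

Let $\chi$ be the probability that a given ego of the pool is active, so that $\chi\to1/(D+2)$. By symmetry, $\E\theta_c=1/2$ and $\bar v=\E v_c$ does not depend on $c$. Since $v_c$ is the logistic density evaluated at $o_cu+\xi_c$, the number $\bar v$ is the density at zero of $u+\xi+\xi'$, where $\xi,\xi'$ are independent standard logistic variables. Thus
\begin{equation}
\label{eq:vbar}
2\bar v/a=\E e^{-a|\xi+\xi'|}\to1\qquad\text{as }a\to0 .
\end{equation}
For an ego in the pool,
\begin{equation}
\label{eq:means}
\E[\Delta_i(0)\mid\eta]=2\bar v\chi\eta\,\varsigma_i\frac{\pi_{d_i}}{h_{d_i}},
\qquad
\E[\beta_i\mid\eta]=-2\bar v\chi\eta\,\frac{\varsigma_i}{h_{d_i}} .
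\end{equation}
Given $\eta$, the variable $n^{-1}\sum_{\rm core}\Delta_i(0)$ therefore has variance at most $1/M$ and mean $G\eta$, where
\[
G=2\bar v\chi\{(1-\delta)A_{\cD}+o(1)\}.
\]

\begin{lemma}
\label{lem:fisher}
The Fisher information about $\eta$ in the data from the core of one site satisfies $I(\eta)\le\{1+o(1)\}a^2\chi^2pq/m$, uniformly in $|\eta|\le\eta_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: moments of the exposures.}
Put $\phi_i=\I\{i\text{ is active}\}(\pi_{d_i}-F_i)/h_{d_i}$. Let $\bar Z$ be the treated share of the pool, and let $\omega=|\bar Z-p|+m^{-1/2}$. We claim that, for every ego $i$ and every nonempty set $\mathcal A$ in the pool,
\begin{equation}
\label{eq:emoments}
\E[\phi_i\mid\bZ]=\chi(p-\bar Z)+O(\omega^2),
\qquad
\Bigl|\E\Bigl[\prod_{i\in\mathcal A}\phi_i\Bigm|\bZ\Bigr]\Bigr|\le K^{|\mathcal A|}\omega .
\end{equation}
Suppose that the $d$ neighbors of an active ego are drawn without replacement from at least $m/2$ egos, of which a share $y$ is treated. Then $\phi_i$ has mean
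\[
\frac{(1-y)^d-q^d}{h_d}+O(1/m)=p-y+O\{(p-y)^2+1/m\}.
\]
Taking $y=\bar Z+O(1/m)$ gives the first claim. For the second, suppose first that $|\mathcal A|(D+1)\le m/2$. Condition on all egos in $\mathcal A$ being active and on the neighbors of all but one of them. The neighbors of the last are uniform among the egos not yet specified, for which $y=\bar Z+O(|\mathcal A|/m)$. Its factor has conditional mean $O(|\mathcal A|\omega)$, and the other factors are bounded. If instead $|\mathcal A|(D+1)>m/2$, then $2^{|\mathcal A|}\omega\ge1$ for large $m$, and boundedness suffices.

\emph{Step 2: expansion of the likelihood.}
Condition on $\bZ$, so that ego $i$ belongs to the cell $(d_i,\varsigma_i,Z_i)$. By symmetry, the product moment in \eqref{eq:emoments} depends on $\mathcal A$ only through the vector $\bj=(j_c)$ of its cell counts. Denote it by $e_{\bj}$, with $e_{\boldsymbol 0}=1$, and write $|\bj|=\sum_cj_c$. Let $P_c(\theta)=\prod_{i\in c}\theta^{Y_i}(1-\theta)^{1-Y_i}$.

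Given the network and $(\theta_c)$, the observed outcomes are independent with means $\theta_c+\eta o_cv_c\phi_i$. Their likelihood is affine in each mean. Expanding it and averaging over the network gives the finite sum
\begin{equation}
\label{eq:expand}
\sum_{\bj}\eta^{|\bj|}e_{\bj}\prod_c\frac{(o_cv_c)^{j_c}}{j_c!}P_c^{(j_c)}(\theta_c).
\end{equation}
The first-order term of an empty cell vanishes whatever its coefficient. We include it, with $e_{\bj}=\chi(p-\bar Z)$.

Given $u$, the $\theta_c$ are independent with densities
\[
\varphi_c(\theta)=\frac{e^{o_cu}}{\{\theta+e^{o_cu}(1-\theta)\}^2},\qquad 0\le\theta\le1 .
\]
Define
\[
J_{c,j}(\theta)=\frac{(-1)^j}{j!\,\varphi_c(\theta)}\,\frac{d^j}{d\theta^j}\bigl[\{\theta(1-\theta)\}^j\varphi_c(\theta)\bigr].
\]
Integrate \eqref{eq:expand} against these densities, and integrate by parts $j_c$ times in $\theta_c$. The boundary terms vanish because of the factor $\{\theta(1-\theta)\}^{j_c}$. After integrating over $u$, the likelihood ratio with respect to $\eta=0$ is
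\begin{equation}
\label{eq:LR}
\cL_\eta=\sum_{\bj}\eta^{|\bj|}e_{\bj}\,\E_0\Bigl[\prod_co_c^{j_c}J_{c,j_c}(\theta_c)\Bigm|\bZ,\bY\Bigr],
\end{equation}
where $\E_0$ denotes expectation at $\eta=0$.

\emph{Step 3: bounds on the coefficients.}
Consider the complex disc with center $\theta$ and radius $\rho=\min(\theta,1-\theta)/2$. For $\zeta$ in this disc, $\operatorname{Re}\zeta\ge\theta/2$ and $\operatorname{Re}(1-\zeta)\ge(1-\theta)/2$. Hence $|\varphi_c(\zeta)|\le4\varphi_c(\theta)$. Also $|\zeta(1-\zeta)|\le\frac94\theta(1-\theta)\le\frac92\rho$. Cauchy's estimate gives
\begin{equation}
\label{eq:cauchy}
|J_{c,j}(\theta)|\le4(9/2)^j\qquad\text{for all }\theta\in(0,1)\text{ and all }u .
\end{equation}
Direct differentiation gives $J_{c,1}(\theta_c)=\tanh(\xi_c/2)$. The joint density of $u$ and $(\logit\theta_c)$ has logarithmic derivative $-a\sign(u)+\sum_co_c\tanh(\xi_c/2)$ in $u$. This derivative has conditional mean zero given $(\theta_c)$. At $\eta=0$ the data depend on $u$ only through $(\theta_c)$, so
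\begin{equation}
\label{eq:score}
\E_0\Bigl[\sum_co_cJ_{c,1}(\theta_c)\Bigm|\bZ,\bY\Bigr]=a\,\E_0[\sign(u)\mid\bZ,\bY]\in[-a,a].
\end{equation}

\emph{Step 4: the information.}
Insert \eqref{eq:emoments}, \eqref{eq:cauchy} and \eqref{eq:score} into \eqref{eq:LR}. The number of cells is fixed and $\eta_0\to0$, so the higher-order terms are dominated by a geometric series. Uniformly in the data,
\[
\cL_\eta=1+O(\eta_0),\qquad |\partial_\eta\cL_\eta|\le a\chi|\bar Z-p|+O(\omega^2+\eta_0\omega).
\]
Now $I(\eta)=\E_0[(\partial_\eta\cL_\eta)^2/\cL_\eta]$, $\E(\bar Z-p)^2=pq/m$, and $\E\omega^4=O(m^{-2})$. The lemma follows.
\end{proof}

Write $\mathcal I=M\sup_{|\eta|\le\eta_0}I(\eta)$. Lemma~\ref{lem:fisher} gives $\mathcal I=O(n/k^2)$ and
\begin{equation}
\label{eq:const}
\liminf_{n\to\infty}\ \frac{n}{k^2}\,\frac{G^2}{\mathcal I}\ \ge\ \Bigl(\frac{2\bar v}{a}\Bigr)^2(1-\delta)^3\,\frac{A_{\cD}^2}{pq}\sum_{d\in\cD,\,d\ge1}t_d .
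\end{equation}
By \eqref{eq:vbar}, and under \eqref{eq:mom}, the right side tends to $C^2$ as $a\to0$, $\delta\to0$, and $\cD$ grows.

\begin{proof}[Lower bound in Theorem~\ref{thm:main}(d)]
Take $x=0$, and give the reserve a fixed network and constant outcomes. An estimator $T$ that is unbiased on $\cP$ has mean $G\eta$ given $\eta$. By the Cram\'er--Rao inequality, its total variance at $\eta=0$ is at least $G^2/\mathcal I$. This total variance is at most its worst-case design variance plus the prior variance of $DE$. The latter is at most $1/M=o(k^2/n)$. Now use \eqref{eq:const}.
\end{proof}

\begin{proof}[Lower bounds in Theorem~\ref{thm:main}(b) and (c)]
Suppose that $k=O(\sqrt n)$, so that $k_*$ is of order $k$. Choose $\eta_0\to0$ with
\begin{equation}
\label{eq:eta}
\sqrt{k/n}=o(\eta_0),\qquad \eta_0=O(k/\sqrt n),
\end{equation}
and draw $\eta$ from the prior in (F5).

If $\kappa$ is unknown, take $x=0$. If $\kappa$ is known, we check \eqref{eq:corecond} with $x_n=0$. When $t_0>0$, the isolated core egos form a positive share of all egos, and each has $g_0\beta_i=x\eta$. We can therefore choose a bounded $x$ such that $\sum_{\rm core}g_{d_i}\beta_i$ has mean zero given $\eta$. When $t_0=0$, this conditional mean is $O(\eta_0M)=O(\sqrt n)$, by \eqref{eq:means} and (F3). The Bernoulli draws contribute variance $O(n)$. The other draws contribute $O(M\eta_0^2k^2)=o(nk)$. Hence $\sum_{\rm core}g_{d_i}\beta_i=o_P(\sqrt{nk})$. Also, given $\eta$, the sum $\sum_{\rm core}\gamma_i$ has mean $O(\eta_0n)$ and variance $O(nk)$, so it is $o_P(n)$.

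Extend the prior by Lemma~\ref{lem:exact}. By part (ii), $\E(DE-G\eta)^2=O(k/n)=o(\eta_0^2)$. Let $T$ be an estimator with worst-case risk $R$ on $\cM$, and let $\bar T$ be its projection onto $[-G\eta_0,G\eta_0]$. By part (i) and the triangle inequality,
\[
\|\bar T-G\eta\|_2\le\sqrt R+o(\eta_0).
\]
The loss $(\bar T-G\eta)^2$ is $O(\eta_0^2)$. So part (iii) and (F5) give
\[
\|\bar T-G\eta\|_2^2\ge\frac{G^2}{\mathcal I+10\eta_0^{-2}}-o(\eta_0^2).
\]
Both remainders are uniform in $T$. Therefore
\begin{equation}
\label{eq:final}
\sqrt{R_n}\ge\frac{G}{(\mathcal I+10\eta_0^{-2})^{1/2}}-o(\eta_0).
\end{equation}

For (b), take $\eta_0=Lk/\sqrt n$ with $L$ fixed. Let $n\to\infty$ and then $L\to\infty$ in \eqref{eq:final}. This shows that $\liminf nR_n/k^2$ is at least the right side of \eqref{eq:const}, and hence at least $C^2$.

For (c), suppose that $B>0$ and $R_n\to0$, but $k^2/n\not\to0$. By part (a), no subsequence has $k^2/n\to\infty$. So along some subsequence $k^2/n$ has a finite positive limit, and there $\mathcal I=O(1)$. The argument for $B>0$ in the proof of Corollary~\ref{cor:nec} shows that $A_{\cD}>0$ for large $\cD$. Thus $G$ is bounded away from zero. Choose $\eta_0\to0$ so slowly that \eqref{eq:eta} holds and $R_n=o(\eta_0^2)$. Then \eqref{eq:final} gives $\sqrt{R_n}\ge\eta_0/K$ for large $n$, which is a contradiction.
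\end{proof}

\end{document}
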